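\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ann}{\mathrm{ann}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{Elementary divisors and harmonic maps\\ of finite uniton number into $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Correia and Pacheco on the factorization, normalization and Frenet frame data of harmonic maps of finite uniton number into $G_2$. The Bruhat decomposition and the geometry of its strata are replaced by one basis adapted to a pair of lattices. A single formula with four terms gives all the partial products of the factorization, as well as the normalizing loop.
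\end{abstract}

\section{Introduction}

By the work of Uhlenbeck \cite{U}, a harmonic map from a simply connected Riemann surface $M$ into a compact Lie group $G$ is encoded in an \emph{extended solution}, a map $\Phi$ from $M$ to the group $\Omega G$ of based loops. One speaks of \emph{finite uniton number} if $\Phi$ can be chosen to be a Laurent polynomial in the loop parameter $\lambda$, as it always can for $M=S^2$. For $G=U(n)$, such a $\Phi$ splits into linear factors \cite{U,S}. Burstall and Guest \cite{BG} treated general $G$ by means of the Bruhat decomposition, and Correia and Pacheco \cite{CP} built on their method to prove the following for $G_2\subset SO(7)$.

Off a discrete set, such a $\Phi$ has a constant \emph{type}, a pair of integers $(k,l)$ with $0\le 2l\le k$. It is a product of $k$ factors of degree one or, if $k=2l$, of $l$ factors of degree two. The partial products are extended solutions, given by explicit formulae in the Grassmannian model. An explicit constant loop reduces a non-zero type to $(3,1)$, $(2,1)$ or $(1,0)$, so the uniton number is at most $6$. The normalized solutions are generated by Frenet frame data, and on $S^2$ these data solve a system of quadratic and cubic equations.

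The proof in \cite{CP} uses the Bruhat strata as homogeneous spaces of a loop group, the results of \cite{BG} on extended solutions in a stratum, and a family of super-horizontal morphisms between strata. It then treats three cases separately. The later paper \cite{CP2} extends that method to other groups.

The proof given here is linear algebra. We view $W=\Phi H_+$ as a lattice over power series in $\lambda$ with meromorphic coefficients, and choose a basis $e_a$ of $H_+$ for which $\lambda^{d_a}e_a$ is a basis of $W$. Every partial product, and also the normalizing loop, is obtained by shrinking the exponents $d_a$. To see that the new lattice is again an extended solution in $G_2$, we estimate each structure constant twice, once from $H_+$ and once from $W$, and keep the better estimate. This is Proposition~\ref{main}. The factorization and the normalization (Theorems~\ref{fact} and~\ref{norm}) follow in a few lines, and the Frenet frame data are read off from the same basis in Section~\ref{frenet}. These two theorems use the Grassmannian model only for $U(7)$, and use from the representation theory of $G_2$ only the weights of $\C^7$ and the isomorphism $\Lambda^3\C^7\cong S^2\C^7\oplus\C^7$.

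Several ingredients have earlier sources. Sums and intersections of $W$ with the spaces $\lambda^iH_+$ give the factorizations of Segal and Uhlenbeck, and Svensson and Wood \cite{SW} combined the two operations for the classical groups. Normalization by closing gaps appears in \cite{S,BG}, and Frenet frame data are due to Guest \cite{G}. Lemma~\ref{crit} is a variant of the Grassmannian model for $\Omega G_2$ in \cite{CP}, and the intermediate types are the ones chosen there. Adapted bases are a standard tool for affine buildings; see Gan and Yu \cite{GY} for $G_2$. We use no result about buildings.

\section{The fundamental representation of $G_2$}

Let $(\,,\,)$ and $\times$ be the complex bilinear extensions to $\C^7$ of the scalar and vector products of imaginary octonions. The form $\tau(u,v,w)=(u\times v,w)$ is alternating, and $G_2$ is its stabilizer in $O(7)$. We write $A^\circ=\overline{A}^\perp$ for the polar of a subspace $A$ with respect to $(\,,\,)$.

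In suitable linear coordinates $(k,l)$ on a Cartan subalgebra, the weights $\omega_1,\dots,\omega_7$ of $\C^7$ are the entries of
$$\omega(k,l)=(-k,\;l-k,\;-l,\;0,\;l,\;k-l,\;k).$$
As representations of $G_2$,
\begin{equation}\label{iso}
\Lambda^3\C^7\cong S^2\C^7\oplus\C^7 ,
\end{equation}
both sides being the sum of the irreducible representations of dimensions $1$, $7$ and $27$ (see \cite[Lecture 22]{FH}).

The gaps between consecutive entries of $\omega(k,l)$ are $l,m,l,l,m,l$, where $m=k-2l$. A pair of integers $(k,l)$ is a \emph{type} if $l,m\ge0$, that is, if $\omega(k,l)$ is non-decreasing.

\begin{lem}\label{sign}
Let $f$ and $g$ be the values of $\omega$ at two types. Let $S$ be a list of two indices, or of three distinct indices, and put $f(S)=\sum_{a\in S}f_a$. Then $\max\{f(S),-g(S)\}\ge0$.
\end{lem}
\begin{proof}
By \eqref{iso}, and since $0$ is a weight, a sum of three distinct weights is a sum of two weights. The weights come in opposite pairs, so in both cases $\sum_{a\in S}\omega_a=\omega_i-\omega_j$ for some $i,j$. If $i\ge j$ then $f(S)\ge0$. If $i\le j$ then $g(S)\le0$.
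\end{proof}

In Section~\ref{frenet} we also need the annihilator $A^\ann=\{v\mid v\times A=0\}$ of an isotropic line $A$. It satisfies
\begin{equation}\label{ann}
\dim A^\ann=3,\qquad A^\ann\times A^\ann=A.
\end{equation}
Indeed, $G_2$ is transitive on isotropic lines, so we may take $A$ to be the first of the weight lines $L_1,\dots,L_7$. For $a\ne b$, the product $L_a\times L_b$ is the weight space of $\omega_a+\omega_b$. Hence $A^\ann=L_1\oplus L_2\oplus L_3$ and $L_2\times L_3=L_1$.

\section{Lattices and the Grassmannian model}

\subsection{Adapted bases}

Let $\F$ be a field, $R=\F[[\lambda]]$ and $H_+=R^7\subset\F((\lambda))^7$. The \emph{order} of a Laurent series, with scalar, vector or matrix coefficients, is the least power of $\lambda$ occurring in it. A \emph{lattice} is an $R$-module $W$ with $\lambda^NH_+\subset W\subset\lambda^{-N}H_+$ for some $N$. It determines an increasing flag in $\F^7$:
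$$A_i=\{e(0)\mid e\in H_+,\ \lambda^ie\in W\}.$$

Choose $e_1,\dots,e_7\in H_+$ and integers $d_1\le\dots\le d_7$ such that $\lambda^{d_a}e_a\in W$ and such that, for each $i$, the vectors $e_a(0)$ with $d_a\le i$ form a basis of $A_i$. The $e_a$ are then a basis of $H_+$. By removing leading terms from an element of $W$ until the remainder lies in $\lambda^NH_+$, we see that
$$W=\bigoplus_a R\,\lambda^{d_a}e_a .$$
We call $(e_a)$ an \emph{adapted basis} and $d=(d_a)$ the \emph{exponents} of $W$; the $\lambda^{d_a}$ are its elementary divisors. Conversely, any such decomposition of $W$ with $(e_a)$ a basis of $H_+$ gives $\dim A_i=\#\{a\mid d_a\le i\}$, so the exponents depend only on $W$. After truncation, we may assume that the $e_a$ are polynomials in $\lambda$.

\subsection{Grassmannian model for $\Omega_\alg G_2$}

Take $\F=\C$. Let $\Omega_\alg G$ denote the group of loops $\gamma:S^1\to G\subset U(7)$ which are Laurent polynomials and satisfy $\gamma(1)=e$. By \cite[\S8.3]{PS}, \emph{the map $\gamma\mapsto\gamma H_+$ is a bijection from $\Omega_\alg U(7)$ onto the set of lattices.} (Only the finite-dimensional space $W/\lambda^NH_+$ matters, so formal series may replace square-summable ones.) By the exponents of $\gamma$ we mean those of $\gamma H_+$. Thus
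\begin{equation}\label{smith}
\gamma=E\,\mathrm{diag}(\lambda^{d_1},\dots,\lambda^{d_7})\,B,\qquad E,B\in GL_7(R).
\end{equation}

\begin{rem}\label{rel}
If $\gamma_1H_+$ has a basis $v_a$ and $\gamma_2H_+$ has the basis $\lambda^{h_a}v_a$, then the $h_a$ are the exponents of $\gamma_1^{-1}\gamma_2$, up to order. This is because the $\gamma_1^{-1}v_a$ form a basis of $H_+$.
\end{rem}

\begin{lem}\label{crit}
A loop $\gamma\in\Omega_\alg U(7)$ takes values in $G_2$ if, and only if, $\sum d_a=0$ and the forms $(\,,\,)$ and $\tau$ are $R$-valued on $\gamma H_+$. In that case $d=\omega(k,l)$ for a type $(k,l)$, and $\gamma$ has \emph{degree} $k$, that is, $\gamma=\sum_{|i|\le k}\zeta_i\lambda^i$ with $\zeta_{\pm k}\ne0$.
\end{lem}
\begin{proof}
The Laurent polynomial $\det\gamma$ is invertible, hence a monomial, so $\det\gamma=\lambda^{\sum d_a}$. The conditions are therefore necessary.

Assume that they hold. Then $P=\gamma^T\gamma$ is a polynomial in $\lambda$ with determinant $1$, so $P^{-1}$ is a polynomial in $\lambda$. On $S^1$, however, $P^{-1}=P^*$ is a polynomial in $\lambda^{-1}$. Thus $P=P(1)=e$, and $\gamma$ is real on $S^1$. For real $u,v,w$, the polynomial $\tau(\gamma u,\gamma v,\gamma w)$ is then real on $S^1$, hence constant. So $\gamma$ takes values in $G_2$.

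By \eqref{smith}, the exponents of $\gamma^T$ are the $d_a$ and those of $\gamma^{-1}$ are the $-d_a$. As $\gamma^T=\gamma^{-1}$, we get $d_{8-a}=-d_a$. Again by \eqref{smith}, the matrices $\Lambda^3\gamma$ and $S^2\gamma\oplus\gamma$ have orders $d_1+d_2+d_3$ and $2d_1$. By \eqref{iso} they are conjugate by a constant matrix, so $d_1=d_2+d_3$. Hence $d=\omega(k,l)$ with $k=-d_1$ and $l=-d_3$. Finally, $\gamma$ has order $-k$ and is real on $S^1$, so it has degree $k$.
\end{proof}

\subsection{Extended solutions as lattices}

Let $M$ be a connected Riemann surface. A smooth map $\Phi:M\to\Omega G$ is an \emph{extended solution} if
$$\Phi_\lambda^{-1}d\Phi_\lambda=\tfrac12(1-\lambda^{-1})\,\alpha^{1,0}+\tfrac12(1-\lambda)\,\alpha^{0,1}$$
for a $1$-form $\alpha$ independent of $\lambda$. Then $\varphi=\Phi_{-1}$ is harmonic \cite{U}. As usual, we associate $\Phi$ to all left translates of $\varphi$. We call $\Phi$ \emph{algebraic} if $\Phi=\sum_{|i|\le N}\zeta_i\lambda^i$ for some $N$. For $G=G_2$, the \emph{uniton number} $r(\varphi)$ is the least value of $2N$ over the extended solutions associated to $\varphi$. It is finite whenever $M=S^2$ (\cite[Theorem 11.5]{U}, \cite[Theorem 1.2]{BG}).

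Segal \cite{S} showed that \emph{$\Phi\mapsto\Phi H_+$ identifies algebraic extended solutions in $\Omega U(7)$ with the holomorphic subbundles of $M\times(\lambda^{-N}H_+/\lambda^NH_+)$ which are stable under $\lambda$ and $\lambda\,\partial/\partial z$} (see also \cite[\S3.1]{SW}).

From now on, $\F$ is the field $\M$ of meromorphic functions on $M$. We fix a non-constant $z\in\M$ and write $'$ for $d/dz$. A holomorphic subbundle of $M\times\C^n$ is the same thing as an $\M$-subspace of $\M^n$. In one direction, its coordinates in an affine chart of the Grassmannian are meromorphic. In the other, the Pl\"ucker coordinates of a basis define a holomorphic map on all of $M$, once common zeros and poles are cancelled. The subbundle is constant exactly when the subspace is stable under differentiation. So algebraic extended solutions in $\Omega U(7)$ are the lattices $W$ over $\M$ with
$$\lambda W'\subset W,$$
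and the constant ones are those with $W'\subset W$.

Choose a polynomial adapted basis of $W$. Let $Z\subset M$ be the discrete set formed by the poles of its coefficients and the zeros of $\det(e_1(0),\dots,e_7(0))$. At $x\notin Z$, it specializes to an adapted basis of $\Phi(x)H_+$ with the same exponents. Apply Lemma~\ref{crit} at these points, and use continuity on $Z$. We find that \emph{$\Phi$ takes values in $\Omega G_2$ if, and only if, $\sum d_a=0$ and $(\,,\,)$ and $\tau$ are $R$-valued on $W$.} In that case $d=\omega(k,l)$, and we call $(k,l)$ the \emph{type} of $\Phi$.

\section{Factorizations of extended solutions}

\subsection{Intermediate lattices}

Fix an algebraic extended solution $\Phi:M\to\Omega G_2$ of type $(k,l)$, with lattice $W$ and adapted basis $(e_a)$. Write $(k',l')\le(k,l)$ if both $(k',l')$ and $(k-k',l-l')$ are types. For such a pair, put
$$f=\omega(k',l'),\qquad g=d-f,\qquad w_a=\lambda^{f_a}e_a,\qquad W^{k',l'}=\bigoplus_aR\,w_a .$$
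Both $f$ and $g$ are non-decreasing. Since $H_+$ has the basis $\lambda^{-f_c}w_c$ and $W$ has the basis $\lambda^{g_c}w_c$,
\begin{equation}\label{cap}
\lambda^iH_+\cap\lambda^{-j}W=\bigoplus_cR\,\lambda^{\max\{i-f_c,\;g_c-j\}}\,w_c .
\end{equation}

\begin{prop}\label{main}
Let $(k',l')\le(k,l)$ and $p=(k-l)-(k'-l')$.
\begin{enumerate}
\item[(a)] Over $\M$, and also at each point of $M\setminus Z$,
\begin{equation}\label{formula}
W^{k',l'}=(\lambda^pW\cap\lambda^{-k'}H_+)+(W\cap\lambda^{-l'}H_+)+(\lambda^{-p}W\cap\lambda^{l'}H_+)+\lambda^{k'}H_+ .
\end{equation}
\item[(b)] $W^{k',l'}$ is the lattice of an extended solution $\Phi^{k',l'}:M\to\Omega_\alg G_2$ of type $(k',l')$.
\item[(c)] If $g_b>g_a$ whenever $f_b>f_a$, then $\Phi^{k',l'}$ is constant.
\end{enumerate}
\end{prop}
\begin{proof}
(a) For $b\in\{a,a+1\}$, let $T_{ab}=\lambda^{f_a}H_+\cap\lambda^{-g_b}W$. Its exponent at $w_c$ in \eqref{cap} is $\max\{f_a-f_c,\,g_c-g_b\}$. This is non-negative, because either $c\le a$ or $c\ge b$, and it is zero for $c=a$ and $c=b$. Hence $W^{k',l'}=T_{12}+T_{34}+T_{56}+T_{77}$. This is \eqref{formula}, since $\lambda^kH_+\subset W$. The argument applies equally to the specialized basis at a point outside $Z$.

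(b) The forms $(\,,\,)$ and $\tau$ are $R$-valued on both $H_+$ and $W$, and $w_a\in\lambda^{f_a}H_+\cap\lambda^{-g_a}W$. So $(w_a,w_b)$ and $\tau(w_a,w_b,w_c)$ have order at least $\max\{f(S),-g(S)\}$, where $S$ is the list of indices. This is non-negative by Lemma~\ref{sign}; for $\tau$, only distinct indices matter. Moreover $\sum f_a=0$.

Next, $H_+'\subset H_+$ and $\lambda W'\subset W$ give $\lambda w_a'\in\lambda^{f_a+1}H_+\cap\lambda^{-g_a}W$. By \eqref{cap},
\begin{equation}\label{der}
\lambda w_a'=\sum_bc_{ba}w_b,\qquad \ord c_{ba}\ge\max\{1+f_a-f_b,\;g_b-g_a\}.
\end{equation}
If $f_b\le f_a$, the first entry of this maximum is positive. If $f_b>f_a$, then $b>a$ and the second entry is non-negative. So $c_{ba}\in R$, which proves (b).

(c) $\Phi^{k',l'}$ is constant exactly when all the $c_{ba}(0)$ vanish. By \eqref{der}, we have $c_{ba}(0)=0$ unless $f_b>f_a$ and $g_b=g_a$.
\end{proof}

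\subsection{Canonical factorizations}

\begin{thm}\label{fact}
Let $\Phi:M\to\Omega G_2$ be an algebraic extended solution of type $(k,l)$. For $0\le j\le k$, with $j$ even if $k=2l$, put $l_j=\min\{l,\lfloor j/2\rfloor\}$. Then \eqref{formula} defines extended solutions $\Phi_{(j)}=\Phi^{j,l_j}:M\to\Omega_\alg G_2$, with $\Phi_{(0)}=e$ and $\Phi_{(k)}=\Phi$. Off $Z$:
\begin{enumerate}
\item[(i)] if $k>2l$, then $\Phi=\beta_1\cdots\beta_k$, where each $\beta_j=\Phi_{(j-1)}^{-1}\Phi_{(j)}$ has degree $1$;
\item[(ii)] if $k=2l$, then $\Phi=\beta_1\cdots\beta_l$, where each $\beta_j=\Phi_{(2j-2)}^{-1}\Phi_{(2j)}$ has degree $2$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $0\le l_j\le l$ and $0\le j-2l_j\le k-2l$. Thus $(j,l_j)\le(k,l)$, and Proposition~\ref{main} applies. Successive pairs $(j,l_j)$ differ by $(1,0)$ or $(1,1)$ in case (i), and by $(2,1)$ in case (ii). By Remark~\ref{rel}, the exponents of $\beta_j$ are the entries of $\omega(1,0)$, $\omega(1,1)$ or $\omega(2,1)$. The largest entries are $1$, $1$ and $2$, and Lemma~\ref{crit} gives the degrees.
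\end{proof}

The factorizations extend smoothly across $Z$, where the degrees can only drop. Taking $\Phi$ constant gives the factorization of a single algebraic loop.

\subsection{Normalization and the uniton number}

\begin{thm}\label{norm}
Let $\Phi:M\to\Omega G_2$ be an algebraic extended solution of type $(k,l)\neq(0,0)$, associated to $\varphi$. Put
$$(k_0,l_0)=(3,1)\ \text{ if }0<2l<k,\qquad (2,1)\ \text{ if }2l=k,\qquad (1,0)\ \text{ if }l=0.$$
Then the loop $\gamma=\Phi^{k-k_0,\,l-l_0}$ given by \eqref{formula} is constant, and $\gamma^{-1}\Phi$ has type $(k_0,l_0)$. In particular, $r(\varphi)\le2k_0\le6$.
\end{thm}
\begin{proof}
The vector $g=\omega(k_0,l_0)$ is obtained from $d$ by reducing each positive gap to $1$. So $f=d-g$ is non-decreasing, and $g$ has a positive gap wherever $f$ has one. By Proposition~\ref{main}(c), $\gamma$ is constant. By Remark~\ref{rel}, the extended solution $\gamma^{-1}\Phi$ has exponents $g$.
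\end{proof}

For the normalized types $(2,1)$ and $(1,0)$, Theorem~\ref{fact} gives a single factor. For type $(3,1)$ it gives three, and the intermediate lattices are
\begin{align*}
W^{2,1}&=\lambda W+(W\cap\lambda^{-1}H_+)+(\lambda^{-1}W\cap\lambda H_+),\\
W^{1,0}&=(\lambda W\cap\lambda^{-1}H_+)+(\lambda^{-1}W\cap H_+)+\lambda H_+ .
\end{align*}

\begin{rem}
These are exactly the factorization and the normalizing loop of \cite{CP}. In the notation used there, suppose that $W=\Psi\gamma_\xi H_+$. The images under $\Psi$ of the weight vectors form an adapted basis, and \eqref{formula} does not depend on the basis. So $W^{k',l'}=\Psi\gamma_{\xi'}H_+=\mathcal U_{\xi,\xi'}(W)$, where $\xi'$ corresponds to $(k',l')$.

The formulae of \cite{CP} are other sums of the same modules $T_{ab}$. They follow from \eqref{cap}, which shows that $w_c\in T_{ab}$ whenever $f_c\ge f_a$ and $g_c\le g_b$. Namely, the normalizing loop is $\sum_aT_{aa}$, and
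\begin{align*}
W^{k-i,\,l}&=T_{11}+T_{33}+T_{56},\\
W^{2n,\,n}&=T_{12}+T_{33}+T_{45}+T_{66}+T_{77}\qquad(\text{omit $T_{33}$ and $T_{66}$ if $k=2l$}),\\
W^{2n-1,\,n-1}&=T_{12}+T_{33}+T_{45}+T_{56}+T_{77}.
\end{align*}
\end{rem}

\section{Frenet frame data}\label{frenet}

\subsection{The quadratic and cubic equations}

By \emph{Frenet frame data} we mean finitely many elements $s_j=\sum_{i=-3}^{2}u_{ji}\lambda^i$ with $u_{ji}\in\M^7$. Let $X^{(i)}$ be the $\M$-span of the $s_j$ and their derivatives of order at most $i$, and put $X=X^{(0)}$ and
$$W_X=X+\lambda X^{(1)}+\dots+\lambda^5X^{(5)}+\lambda^3H_+ .$$
Let $\Sigma$ be the finite set of all $\lambda^is_j^{(i)}$ with $0\le i\le5$. Consider the equations
\begin{equation}\label{eqs}
\ord\,(\sigma_1,\sigma_2)\ge0,\qquad \ord\,(\sigma_1\times\sigma_2)\ge-3,\qquad \ord\tau(\sigma_1,\sigma_2,\sigma_3)\ge0\qquad(\sigma_i\in\Sigma).
\end{equation}

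\begin{thm}\label{data}
$W_X$ is the lattice of an extended solution in $\Omega G_2$ if, and only if, \eqref{eqs} holds and $\dim_\M W_X/\lambda^3H_+=21$. Up to left translation, every harmonic map $M\to G_2$ of finite uniton number arises in this way.

For $M=S^2$ this includes all harmonic maps, and the $u_{ji}$ can be taken to be polynomials in $z$. For each bound on their degrees, \eqref{eqs} is a finite system of quadratic and cubic equations in their coefficients.
\end{thm}
\begin{proof}
Since $\lambda^6X^{(6)}\subset\lambda^3H_+$, the space $W_X$ is a lattice with $\lambda W_X'\subset W_X$. It is generated by $\Sigma$ and $\lambda^3H_+$. The equations \eqref{eqs} say that $(\,,\,)$ and $\tau$ are $R$-valued on these generators: the middle one accounts for $\tau(\sigma_1,\sigma_2,\lambda^3H_+)$, and the other values involving $\lambda^3H_+$ lie in $R$ automatically. Also $\dim_\M W_X/\lambda^3H_+=21-\sum d_a$. The first assertion now follows from Lemma~\ref{crit}.

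By Theorem~\ref{norm}, a harmonic map of finite uniton number has an extended solution with $k\le3$. Its lattice is $W_X$, where the data are the $\lambda^{d_a}e_a$ reduced modulo $\lambda^3H_+$. On $S^2$ we have $\M=\C(z)$, and clearing denominators does not change $X$.
\end{proof}

\begin{rem}
The Gram determinant of a basis of $W_X$ has order $2\sum d_a$. So \eqref{eqs} forces the dimension to be at most $21$, and equality is an open condition on the solutions. It cannot be omitted from the converse, as $X=0$ shows.
\end{rem}

\subsection{The three normalized types}

The flag of an extended solution in $\Omega G_2$ satisfies
$$A_i'\subset A_{i+1},\qquad A_{-1-i}=A_i^\circ,\qquad A_i\times A_j\subset A_{i+j}.$$
The first relation comes from $\lambda W'\subset W$. The second comes from $(A_i,A_{-1-i})=0$ and a dimension count. The third comes from $\tau(A_i,A_j,A_{-1-i-j})=0$ and the second.

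Let $s_a=\sum_{d_a\le i<k}u_{ai}\lambda^i$ be the reduction of $\lambda^{d_a}e_a$ modulo $\lambda^kH_+$. Since $A_{k-1}=A_{-k}^\circ$,
\begin{equation}\label{gens}
W=\sum_{d_a\le k-2}R\,s_a+\lambda^{k-1}A_{-k}^\circ+\lambda^kH_+ .
\end{equation}

\subsubsection{Case $k=3$ and $l=1$}

Here $A=A_{-3}$ is an isotropic line. The plane $D=A_{-2}$ is \emph{complex coassociative}, meaning that it is isotropic and $D\times D=0$. By \eqref{ann}, the flag is
$$A\subset D\subset A^\ann\subset(A^\ann)^\circ\subset D^\circ\subset A^\circ .$$

Suppose that $A$ is \emph{full}, that is, contained in no proper constant subspace. Put $s=s_1$. The Wronskian of its leading coefficient is non-zero, so $e_a=\lambda^3s^{(a-1)}$ is an adapted basis. Thus $X$ may be taken to be the line spanned by $s$, and each $W^{k',l'}$ has the basis $\lambda^{3+f_a}s^{(a-1)}$.

\begin{lem}\label{nonfull}
If $A$ is not full, a constant loop reduces the type to $(2,1)$ or $(1,0)$. Hence $r(\varphi)\le4$.
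\end{lem}
\begin{proof}
If none of the six members of the flag were constant, we would have $A_{i+1}=A_i+A_i'$ throughout, and $A$ would be full. So, by \eqref{ann} and polarity, either $A_{-2},A_1$ are constant, or $A_{-3},A_{-1},A_0,A_2$ are. Take $(k',l')=(1,0)$ in the first case and $(2,1)$ in the second. By Remark~\ref{rel}, it suffices to show that the matrix $C=(c_{ba}(0))$ of \eqref{der} vanishes.

The entries with $f_b>f_a$ and $g_b=g_a$ are $C_{32},C_{65}$ in the first case, and $C_{21},C_{43},C_{54},C_{76},C_{53}$ in the second. Each $C_{a+1,a}$ listed is the coefficient of $e_{a+1}(0)$ in $e_a'(0)$, and it vanishes because $A_{d_a}$ is constant. So $C$ has rank at most one. Let $Q$ be the Gram matrix of the $w_a$ at $\lambda=0$, which is invertible since $\sum f_a=0$. Differentiating $(w_a,w_b)$ shows that $QC$ is skew-symmetric. Its rank is therefore even, and $C=0$.
\end{proof}

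\subsubsection{Case $k=2$ and $l=1$}

The flag is $A\subset A^\ann\subset(A^\ann)^\circ\subset A^\circ$, where $A=A_{-2}$ is an isotropic line. By \eqref{gens}, $W$ is generated by $\lambda A^\circ+\lambda^2H_+$ and by $s_1,s_2,s_3,s_4$, which have orders $-2,-1,-1,0$. These involve $4+3+3+2=12$ meromorphic $\C^7$-valued functions.

\subsubsection{Case $k=1$ and $l=0$}

The flag is $D\subset D^\circ$, where $D=A_{-1}$ is a complex coassociative plane. Now $W$ is generated by $D^\circ+\lambda H_+$ and by $s_1,s_2$, which have order $-1$. These involve four such functions.

\subsection{Harmonic maps into $G_2/SO(4)$}

The space $G_2/SO(4)$ of associative $3$-planes $\mathcal A$ is totally geodesically embedded in $G_2$ by $\mathcal A\mapsto\pi_{\mathcal A}-\pi_{\mathcal A}^\perp$. Here the normalizing loop should be even in $\lambda$, as in \cite[\S5]{BG} and \cite{CP2}.

\begin{thm}
A harmonic map $\varphi:M\to G_2/SO(4)$ of finite uniton number has an extended solution of type $(3,1)$, $(2,1)$ or $(1,0)$ with $\Phi_{-1}=\varphi$, whose lattice is stable under $\lambda\mapsto-\lambda$. The lattices in its canonical factorization are stable as well.
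\end{thm}
\begin{proof}
Multiply an algebraic extended solution by a constant loop so that, at some point $x_0$, it is a homomorphism $S^1\to G_2$ sending $-1$ to $\varphi(x_0)$. Then $\Phi_{-1}=\varphi$. Since $\varphi^2=e$, the maps $\Phi_\lambda$ and $\Phi_{-\lambda}\varphi^{-1}$ solve the same differential equation, and they agree at $x_0$. So they coincide (cf.\ \cite[\S15]{U}), and $W$ is stable under $\lambda\mapsto-\lambda$. We may therefore replace each $e_a$ by its even part.

Let $l_0,m_0\in\{0,1\}$ be the residues of $l$ and $k-2l$ modulo $2$, and let $k_0=2l_0+m_0$. Apply Proposition~\ref{main} to $(k',l')=(k-k_0,l-l_0)$. All the $f_a$ are even, so the $w_a$ are even and the $c_{ba}$ are odd. Thus $c_{ba}(0)=0$, and $\gamma=\Phi^{k',l'}$ is constant.

Write $w_a(\lambda)=\tilde w_a(\lambda^2)$ at a point outside $Z$, and let $\tilde\gamma$ be the loop of the lattice spanned by the $\tilde w_a$. By uniqueness, $\gamma(\lambda)=\tilde\gamma(\lambda^2)$. So $\gamma$ is even and $\gamma(-1)=e$. Hence $\gamma^{-1}\Phi$ has a stable lattice, takes the value $\varphi$ at $\lambda=-1$, and has type $(k_0,l_0)$. This type is not $(0,0)$, because $\varphi\ne e$. The last assertion follows from \eqref{formula}.
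\end{proof}

With an even adapted basis, each $s_a$ in \eqref{gens} contains only powers of $\lambda$ with the parity of $d_a$. This gives the data in the three cases.
\begin{itemize}
\item Type $(3,1)$. If $A$ is full, $W$ is generated by one section $s=u_{-3}\lambda^{-3}+u_{-1}\lambda^{-1}+u_1\lambda$. Otherwise $r(\varphi)\le4$, by Lemma~\ref{nonfull}.
\item Type $(2,1)$. The lattice is generated by $(A^\ann)^\circ+\lambda A^\circ+\lambda^2H_+$ and by $s_1,s_2,s_3$, which have two coefficients each.
\item Type $(1,0)$. We have $W=\lambda^{-1}D+D^\circ+\lambda H_+$, so $\varphi=D^\circ\ominus D$ for a holomorphic bundle $D$ of complex coassociative planes.
\end{itemize}

\end{document}
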